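\documentclass[preprint,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Lyapunov spectra and synchronization thresholds of chaotic maps with multiple delays and fluctuating slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spectrum of Lyapunov exponents (LEs) of a map with several long delays is hierarchical when the slopes of the map fluctuate. Earlier derivations required constant coefficients. The slopes may be correlated and of either sign. They must have a mixing spatio-temporal limit and be non-degenerate, for which arbitrarily weak noise suffices. All levels of the hierarchy follow from one convex function, which also gives the spectrum for delays that are not separated. For independent slopes, the zero set of this function determines the maximal LE and a sharp synchronization threshold for networks of networks. From the third delay on, weak fluctuations of positive slopes leave the limiting threshold exactly unchanged. The results are applied to Bernoulli maps with fluctuating couplings and to a family of noisy tent maps.
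\end{abstract}

\maketitle

Signals in coupled lasers and other networks often travel much longer than the response time of a node \cite{Soriano}. Such delays produce chaos with many positive Lyapunov exponents (LEs) \cite{Farmer,Lepri}. With one long delay $\tau$, the maximal LE either stays finite (strong chaos) or is of order $1/\tau$ (weak chaos), and this distinction governs synchronization \cite{Flunkert,Heiligenthal}.

D'Huys \emph{et al.} \cite{DHuys} extended this picture to delays $1\ll\tau_1\ll\dots\ll\tau_N$. They found one group of LEs on each scale $1/\tau_k$, argued that the unstable part of each group survives the addition of longer delays, and related the resulting $\tau_k$-chaos to synchronization. Their calculation concerns Bernoulli maps, whose slope is constant. For fluctuating slopes their evidence is numerical.

The constant-coefficient hierarchy has since been proved for delay differential equations \cite{Ruschel} and related to delay-independent stability \cite{Absolute}. Several delays have also been described by spatio-temporal patterns and amplitude equations \cite{YG,GP}. To our knowledge, the hierarchy has not been derived for fluctuating coefficients. Fluctuations change the scaling laws already for one delay \cite{Jungling}. Moreover, small terms cannot simply be dropped, since LEs need not depend continuously on the coefficients \cite{Bochi} and the dimension diverges with the delays.

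In this Letter we prove the hierarchy for fluctuating slopes and any number of delays, and obtain the limiting number of LEs on every scale. The same formula covers delays of equal order. We then determine the maximal LE and the synchronization threshold. The proofs use a small amount of noise, so they do not cover the noise-free tent map.

\paragraph{Spectrum of Lyapunov exponents for constant slopes.}

Consider a scalar map with $N$ feedback loops,
\begin{equation}
x_t=\sum_{k=0}^N g_k(x_{t-m_k}),\qquad m_0=1,\quad m_k=\tau_k+1,
\label{eq:map}
\end{equation}
where $1\le\tau_1<\dots<\tau_N$. The model of Ref.~\cite{DHuys} has $g_0=(1-\epsilon)f$ and $g_k=\epsilon\kappa_kf$. If noise is present, LEs refer to trajectories driven by the same noise. Put $M=m_N$, $D=N+1$ and $a_k(t)=g_k'(x_t)$. We linearize and insert a factor $r_k\in\mathbb C$ in each loop:
\begin{equation}
\delta x_t=\sum_{k=0}^N r_k\,a_k(t-m_k)\,\delta x_{t-m_k}.
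\label{eq:lin}
\end{equation}
The map itself has $r=(1,\dots,1)$. Setting $r_k=0$ removes a loop from the linearization without changing the trajectory. Other values will describe transverse modes of networks.

Let $h_\tau(r)$ be the sum of the positive LEs of Eq.~\eqref{eq:lin}. Multiplying $\delta x_t$ by $e^{-st}$ shows that the LEs $\lambda_1\ge\dots\ge\lambda_M$ of the map obey
\begin{equation}
\sum_j(\lambda_j-s)_+=h_\tau(e^{-sm_0},\dots,e^{-sm_N}),
\label{eq:shift}
\end{equation}
with $y_+=\max(y,0)$. Thus $h_\tau$ encodes the whole spectrum. For constant slopes, Jensen's formula gives
\[
h_\tau(r)=\int_0^{2\pi}\ln\Big|1-\sum_k r_ka_ke^{im_k\phi}\Big|\,\frac{d\phi}{2\pi}.
\]
For long non-resonant delays this tends to an average over $D$ independent phases \cite{Lawton}. Each loop becomes one direction of a $D$-dimensional lattice. We show that this feature persists when there is no characteristic equation.

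\paragraph{General case.}

We follow a sequence of delay vectors $\tau$, and ``late'' means sufficiently far along it. For each $\tau$, the vector $a(t)=(a_0(t),\dots,a_N(t))$ is a stationary ergodic process with $|a_k|\le A$, where $A$ is fixed. Let $e_0,\dots,e_N$ be the unit vectors of $\Z^D$ and $\pi(z)=\sum_km_kz_k$. We assume:

(i) \emph{No resonances.} On any given finite subset of $\Z^D$, $\pi$ is injective for late $\tau$.

(ii) \emph{Mixing limit.} The finite-dimensional distributions of $a(\pi(z))$ converge to those of a field $a(z)$ on $\Z^D$ that is mixing under the shift by $e_0$.

(iii) \emph{Non-degeneracy.} There are $\alpha>0$ and $K\ge1$, independent of $\tau$, such that for all nonzero complex $\beta=(\beta_*,\beta_0,\dots,\beta_N)$,
\[
\E\Big[\big|\beta_*+\textstyle\sum_k\beta_ka_k(t)\big|^{-\alpha}\,\Big|\,a(t'),\ t'\ne t\Big]\le K\|\beta\|_\infty^{-\alpha}.
\]
Condition (i) holds for \emph{separated} delays, meaning $\tau_1\to\infty$ and $\tau_{k+1}/\tau_k\to\infty$. It also allows delays of equal order. Conditions (ii) and (iii) are checked for examples below.

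Let $H$ be the matrix on $\Z^D$ whose column $z$ has the entry $1$ in row $z$, the entries $-r_ka_k(z)$ in the rows $z+e_k$, and zeros elsewhere. The Gram determinant of a finite set $F$ of columns is
\[
G(F)=\sum_{|R|=|F|}|\det H_{R,F}|^2,
\]
where $R$ runs over sets of rows. The term $R=F$ gives $G\ge1$. Fischer's inequality gives $G(F\cup F')\le G(F)G(F')$ for disjoint sets. Hence, with $Q_L=\{0,\dots,L-1\}^D$, the limit
\begin{equation}
h(r)=\lim_{L\to\infty}\frac{\E\ln G(Q_L)}{2L^D}=\inf_L\frac{\E\ln G(Q_L)}{2L^D}
\label{eq:h}
\end{equation}
exists. Limits of this kind define Fuglede--Kadison determinants \cite{LiThom}, and $h$ plays a role similar to the entropy potential of Ref.~\cite{LPT}.

Every term of $\det H_{R,F}$ contains $r_k$ to the same power, namely the $k$th coordinate of $\sum_{z\in R}z-\sum_{z\in F}z$. So $G$ is a polynomial in the $|r_k|^2$ with nonnegative coefficients. It follows that $h$ depends only on the moduli $|r_k|$, is nondecreasing in each, and is jointly convex in their logarithms. The term $R=F+e_k$ gives $h\ge\E\ln|r_ka_k|$. If $r_k=0$ for all $k$ outside a set $I$, then $G$ factorizes over layers parallel to $\Z^I$, and Eq.~\eqref{eq:h} can be evaluated in one layer.

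\medskip
\noindent\textbf{Theorem 1.} \emph{Assume (i)--(iii). If $r^\tau\to r$ and $r_0\ne0$, then $h_\tau(r^\tau)\to h(r)$.}
\medskip

By a diagonal argument, $h$ is then continuous where $r_0\ne0$. The theorem allows factors $r_k^\tau$ to vanish in the limit at any rate, and this produces the hierarchy. For $1\le k\le N$ define
\[
h_k(\gamma)=h(1,\dots,1,e^{-\gamma},0,\dots,0),
\]
with $e^{-\gamma}$ in position $k$. Take separated delays and put $s=\gamma/\tau_k$ in Eq.~\eqref{eq:shift}, with $\gamma>0$. Then $\sum_j(\lambda_j-\gamma/\tau_k)_+\to h_k(\gamma)$. Convergent convex functions can be differentiated wherever the limit is differentiable. Hence, for all but countably many $\gamma>0$,
\begin{equation}
\frac{1}{\tau_k}\,\#\{j:\ \lambda_j\tau_k>\gamma\}\ \longrightarrow\ n_k(\gamma)=-h_k'(\gamma).
\label{eq:count}
\end{equation}
For $k=N$ this extends to negative $\gamma$. The linearization with the loops $k+1,\dots,N$ removed has the same limit. This is the survival of the unstable $\tau_k$-spectrum proposed in Ref.~\cite{DHuys}, at the level of counting functions.

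For fixed $s>0$ only the loop $k=0$ remains. In one dimension $G(Q_L)=\sum_{i=0}^L\prod_{z=i}^{L-1}|r_0a_0(z)|^2$, so the limit of Eq.~\eqref{eq:shift} is $(\lambda_0-s)_+$, where $\lambda_0=\E\ln|a_0|$ is the sub-LE. If $\lambda_0>0$, exactly one LE stays positive and of order one, and it tends to $\lambda_0$. Continuity gives $h_k(\infty)=h_{k-1}(0)$ and $h_1(\infty)=(\lambda_0)_+$, so that
\[
\sum_j(\lambda_j)_+\ \longrightarrow\ h(1,\dots,1)=(\lambda_0)_++\sum_{k=1}^N\int_0^\infty n_k(\gamma)\,d\gamma .
\]
The $N+1$ levels therefore exhaust the sum of positive LEs. Intermediate scales contribute nothing to it.

Separation is not needed for a limit to exist. If $\tau_k/\tau_N\to\vartheta_k>0$ and (i)--(iii) hold, Eq.~\eqref{eq:count} holds for $k=N$ with $h_N(\gamma)$ replaced by $h(1,e^{-\gamma\vartheta_1},\dots,e^{-\gamma\vartheta_N})$.

\paragraph{Proof of Theorem 1.}

We write $h_\tau$ as the growth rate of a determinant and compare it with Eq.~\eqref{eq:h}. The difficulty is the lower bound, where boxes with different boundary conditions must be joined without cancellations. Patching of matchings with equal mean flow is known from dimer models \cite{CSW}; we use a fractional version, proved below. Constants $C$ depend only on $r,N,A,K,\alpha$. Terms $O(1)$ are bounded as $T\to\infty$ at fixed $\tau$.

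\emph{Step 1: determinants.} Define $H$ on $\Z$ in the same way, with $m_k$ in place of $e_k$ and factors $r^\tau$. Let $F=[0,T)$ with $T\ge M$. Let $\Phi_T$ consist of the first $M$ columns of $-H_{[T,T+M),F}H_{F,F}^{-1}$. This matrix propagates, from time $0$ to time $T$, the $M$ inputs that have been sent but not yet received.

These inputs are a bounded linear function of the last $M$ values of $\delta x$. Conversely, the next $M$ values are a bounded linear function of the inputs. So $\Phi_T$ has the LEs of Eq.~\eqref{eq:lin}.

Since $\det H_{F,F}=1$, the minors of $\Phi_T$ are, up to sign, the numbers $P_R=\det H_{R,F}$ with $[M,T)\subset R\subset[0,T+M)$. There are at most $4^M$ of them, and $\sum_R|P_R|^2=\det(1+\Phi_T^*\Phi_T)$. The multiplicative ergodic theorem and bounded convergence give
\begin{equation}
h_\tau(r^\tau)=\lim_{T\to\infty}\frac1T\,\E\ln\max_R|P_R|.
\label{eq:det}
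\end{equation}

\emph{Step 2: tilings and the upper bound.} Fix $L$ and a rectangular block $Q\subset\Z^D$ with sides at most $b$. For late $\tau$, disjoint translates of $\pi(Q)$ cover all but $T/L+O(1)$ points of $F$.

To see this, let $J$ be a large multiple of all sides of $Q$, with $\pi$ injective on $Q_J$. Give the cubes $c+\pi(Q_J)$, $c\in\Z$, independent uniform ranks. Cut each cube into translates of $\pi(Q)$, and keep those that meet no cube of higher rank. The kept translates are disjoint. A point $t$ is covered if it lies in the highest ranked cube that meets $t+\pi([-b,b]^D)$. This has probability at least $J^D/(J+2b)^D$, so some realization has the required coverage. The tiling does not depend on the slopes.

Take $Q=Q_L$. Since $|P_R|^2\le G(F)$, Fischer's inequality yields
\[
h_\tau(r^\tau)\le\frac{\E\ln G(\pi(Q_L))}{2L^D}+\frac CL .
\]
By (i), $\ln G(\pi(Q_L))$ is a fixed bounded continuous function of $r^\tau$ and the slopes $a(\pi(z))$. Condition (ii), followed by $L\to\infty$, gives $\limsup h_\tau(r^\tau)\le h(r)$.

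\emph{Step 3: cancellations.} A minor $P$ is affine in each vector $a(t)$. For a set $V$ of columns, regard $P$ as a polynomial in the $a(t)$ with $t\in V$, and let $\|P\|_V$ be the largest modulus of its coefficients. The maximizing monomial depends only on columns outside $V$. Apply (iii) to the columns of $V$ one after another, each time keeping the coefficient selected by this monomial. This gives
\begin{equation}
\E\,(\|P\|_V/|P|)^\alpha\le K^{|V|},
\label{eq:cancel}
\end{equation}
with $0/0$ read as $1$. Multiply by $(KL)^{-|V|}$ and sum over all $R$ and $V\subset F$. The sum is at most $4^M(1+1/L)^T$. By Jensen's inequality,
\begin{equation}
\alpha\,\E\ln\frac{\|P_R\|_V}{|P_R|}\le\E|V|\,\ln(KL)+\frac TL+O(1),
\label{eq:cancel2}
\end{equation}
even if $R$ and $V$ are chosen depending on all the slopes. It remains to find $R$ and a small set $V$ for which $\|P_R\|_V$ is large.

\emph{Step 4: a stationary matching.} Let $I=\{k:r_k\neq0\}$ and $d=|I|$. In this step and the next we work in $\Z^I$, with the limit field and the factors $r$. A \emph{matching} assigns distinct rows $z+w(z)$ to the columns $z$, where $w(z)\in\{0\}\cup\{e_k:k\in I\}$. A \emph{box} is a translate of $Q_L\subset\Z^I$ by an element of $(L+1)\Z^I$. Different boxes share no row. For a box $B$, put $\psi_B=\ln|\det H_{R,B}|$, where $R$ is the set of rows assigned to $B$.

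We claim that the limit field can be coupled to a bijective matching $w$ of $\Z^I$, so that the pair is stationary and ergodic under $(L+1)\Z^I$ and
\begin{equation}
\E\psi_B\ge(L+1)^d\,(h(r)-C/L).
\label{eq:psi}
\end{equation}

Take a cube $Q_n$ with $n$ a multiple of $L+1$. Its columns meet at most $n^d+dn^{d-1}$ rows, so $G(Q_n)$ has $e^{o(n^d)}$ terms. Expand the largest minor along the columns outside the boxes. There are at most $dn^d/L$ such columns, each with at most $d+1$ bounded entries. Every term of the expansion is a product of these entries and one minor for each box. The largest term is nonzero, so it comes from a matching, and this matching satisfies $\E\sum_B\psi_B\ge n^d(h(r)-C/L-o(1))$.

Move the origin to the corner of a uniformly chosen box, and take a weak limit as $n\to\infty$. The limit is stationary. It obeys Eq.~\eqref{eq:psi} because $\psi_B$ is upper semicontinuous and bounded above. It is bijective because only $O(n^{d-1})$ rows of $Q_n$ were unassigned. By (ii), the slopes are ergodic under $(L+1)\Z^I$, so their law is the same in almost every ergodic component. A component in which $\E\psi_B$ is at least its average proves the claim. Let $p$ be the mean of $w$ per site in this component.

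\emph{Step 5: cutting off the matching.} Let $\Delta$ be the simplex spanned by $0$ and the $e_k$, $k\in I$, and let $p^\circ$ be its center. A field $w$ with values in $\Delta$ is a fractional matching: column $z$ gives weight $w_k(z)$ to row $z+e_k$, and the rest of a unit weight to row $z$. Row $z$ then receives $1-\dv w(z)$, where
\[
\dv w(z)=\sum_{k\in I}\,[w_k(z)-w_k(z-e_k)].
\]
In particular, bijective matchings are divergence-free.

Fix a smooth $\chi:\mathbb R^I\to[0,1]$ that is supported in the open unit cube and equals $1$ on $[1/L,1-1/L]^I$. Divide $Q_n$ into $J^d$ cubic cells whose side is a multiple of $L+1$, with $n\ge J^2$ large. Call a bijective matching \emph{balanced} if its mean on every cell is within $1/J$ of $p$. For such a matching put $v(z)=\chi(z/n)(w(z)-p)$. Then
\[
\dv v(z)=\sum_{k\in I}\Big[\chi\Big(\frac zn\Big)-\chi\Big(\frac{z-e_k}n\Big)\Big]\,[w_k(z-e_k)-p_k].
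\]
This function has zero sum and is $O(1/n)$. The first bracket varies by $O(1/(Jn))$ on a cell, so the mean of $\dv v$ on each cell is $O(1/(Jn))$. These constants depend only on $\chi$.

Now any function with zero sum on a cube of side $b$, bounded by $c$, is the divergence of a field supported in that cube with components at most $2bc$. Indeed, subtract its averages along lines in the first direction and take partial sums along these lines; then treat the averages in the same way in the next direction.

Apply this fact in each cell to $\dv v$ minus its cell mean, and then in $Q_n$ to the cell means. We obtain a field $u$, supported in $Q_n$, with
\[
\dv(v-u)=0,\qquad |u|=O(1/J).
\]
Put $\eta=L^{-D-1}$. Fix $J$ so large that $|u|\le\eta$ and $p^\circ-(1-\eta)u/\eta\in\Delta$ everywhere.

\emph{Step 6: the lower bound.} Let $Q$ be the block with side $n$ in the directions of $I$ and side $L+1$ in the others. It is a stack of layers $Q_n\subset\Z^I$. Boxes are now the translates of $Q_L\subset\Z^D$ by $(L+1)\Z^D$. Call $Q$ \emph{good} if each layer has a balanced matching such that
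\[
\sum_{B\subset Q}\psi_B>|Q|\,(h(r)-C_1/L).
\]
For the factors $r$, the minor of a box is the product of the minors of its $L^{D-d}$ layers. By Step 4 and the ergodic theorem, for a suitable constant $C_1$ the block is good with probability tending to $1$ as $n\to\infty$. Fix a large $n\geq L^2$. Goodness is an open condition on the slopes and the factors. So for late $\tau$, with factors $r^\tau$, each translate of $\pi(Q)$ is good with probability at least $1-1/L$.

Tile $F$ by such translates as in Step 2, and define on $\Z$
\[
W=(1-\eta)\Big(p+\sum(v-u)\Big)+\eta\,p^\circ .
\]
The sum runs over the layers of the good blocks, carried to $\Z$ by $\pi$. Its terms have disjoint supports. Since $p+v\in\Delta$, the choice of $J$ gives $W\in\Delta$. Also, $W$ is divergence-free for the shifts $m_k$.

Restricted to the columns $F$, the fractional matching $W$ gives weight one to each row in $[M,T)$ and at most one to the other rows. These constraints define a polytope with integral vertices, because incidence matrices of bipartite graphs are totally unimodular. Hence $W$ is an average of true matchings of $F$ that cover $[M,T)$ and use only the loops in $I$.

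Where $\chi=1$ in a good block, $|W-w|\le C\eta$. One of the true matchings therefore differs from $w$ in at most $C\eta T$ of these columns. Let $R$ be its set of rows. Retain the boxes that lie in good blocks, have $\chi=1$ throughout, and on which the two matchings agree. Let $V$ consist of all other columns of $F$. Disagreements remove at most $C\eta L^DT=CT/L$ columns. Gaps in the tiling, bad blocks, margins and corridors between boxes remove the same order on average. Thus $\E|V|\le CT/L+O(1)$.

The matching selects one monomial in the columns $V$. The retained boxes share no row, so the coefficient of this monomial is, up to sign, the product of their minors times at most $|V|$ factors $r_k^\tau$ with $k\in I$. These factors are bounded away from zero. Since $\psi_B\le C|B|$, discarding a box costs at most $C$ per column. Therefore
\[
\E\ln\|P_R\|_V\ge T\,(h(r)-C/L)-O(1).
\]
Equations \eqref{eq:det} and \eqref{eq:cancel2} give $h_\tau(r^\tau)\ge h(r)-C(\ln L)/L$ for late $\tau$. As $L$ is arbitrary, the proof is complete. \hfill$\square$

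\paragraph{Bernoulli maps and tent maps.}

Condition (iii) holds with $\alpha=1/2$ if the conditional density of $a(t)$ is uniformly bounded. Indeed, either $|\beta_*|$ dominates the sum, or the sum falls within $\delta\|\beta\|_\infty$ of zero with probability $O(\delta)$.

The first example is the Bernoulli map with fluctuating couplings. Here $a_k(t)=c_k(t)f'$ with constant $f'$, and the vectors $c(t)$ are independent and identically distributed (i.i.d.), with a bounded density on an arbitrarily small set. Conditions (ii) and (iii) hold for all non-resonant delays.

In the second example the slopes depend on the trajectory:
\begin{equation}
x_t=\sum_k g_k(x_{t-m_k};\omega_{t-m_k})+\xi_t \pmod 1 .
\label{eq:noisy}
\end{equation}
The parameters $\omega_t$ and the noise $\xi_t$ are independent i.i.d.\ sequences. The density $\varphi$ of $\xi_t$ is bounded above and below, as for a wrapped Gaussian of any width. We require the slope vector to be bounded, with a bounded density when $x$ is uniform. Tent maps with weakly fluctuating couplings qualify.

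The variables $y_t=(x_t,\omega_t)$ form a Markov chain of order $M$. It has a unique stationary law because $\varphi$ is bounded below. Each $y_t$ enters only $D+1$ factors $\varphi$ of the path density. Given all other $y_{t'}$, its density relative to uniform $x$ and the law of $\omega$ is thus at most $(\max\varphi/\min\varphi)^{D+1}$. This proves (iii) for all such systems.

Condition (ii) can be proved for separated delays if each $g_N(\cdot;\omega)$ preserves the uniform measure. An example is a tent map with fluctuating peak position in the longest loop, and tent maps with arbitrary fluctuating couplings in the others. The term $g_N$ then makes $x_t$ uniform and independent of the preceding $M-1$ values of $y$. So any $M$ consecutive $y_t$ are i.i.d.\ in the stationary state. Consequently, given its future, $y_{t-M}$ has the relative density $\varphi(x_t-\sum_kg_k(y_{t-m_k}))$. On the lattice this is a local rule: $y(z)$ is drawn given $y(z+e_N)$ and the $y(z+e_N-e_k)$ with $k<N$.

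Take a finite set of sites, and add the sites on which it depends under this rule, up to its top layer in the direction $e_N$. For late $\tau$, the image of the top layer lies in a window of length $M$ that starts after the images of the lower layers. The top layer is therefore i.i.d., and the lower ones are generated by the local rule. This law is the same for all late $\tau$. Any finite number of layers has finite-range dependence along $e_0$, which proves (ii). Equation \eqref{eq:count} thus holds for these tent maps at every positive noise level.

\paragraph{$\tau_k$-chaos.}

Equation \eqref{eq:count} leaves room for a few LEs above the edge of the limiting spectrum. We now exclude them for independent slopes. Define
\[
q(r)=\inf\{c>0:\ h(r/c)=0\}.
\]
By monotonicity and continuity, $q(r)>1$ exactly when $h(r)>0$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let the $a(t)$ be i.i.d.\ with a fixed law, and assume (i) and (iii). Let $r^\tau\to r$ with $r_0\ne0$. For late $\tau$, the maximal LE of Eq.~\eqref{eq:lin} with factors $r^\tau$ is positive if $q(r)>1$ and negative if $q(r)<1$.}
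\medskip

The first case follows from Theorem 1. For the second we use fractional moments, as in the theories of localization \cite{AM} and directed polymers \cite{CV}; for the related link between single-delay Lyapunov vectors and rough interfaces see Ref.~\cite{Pazo}. Give the step $y\to y+e_k$ the weight $a_k(y)$. Let $Z(y,y')$ be the total weight of directed paths from $y$ to $y'$. Write $Z(z)=Z(0,z)$ and $r^z=\prod_kr_k^{z_k}$, and call $|z|=\sum_kz_k$ the level of $z$. Endpoints $z$ below have nonnegative coordinates.

We first show that, for a constant $C_0$ independent of $z$,
\begin{equation}
h(r)=0\quad\Longrightarrow\quad\E\ln|r^zZ(z)|\le C_0 .
\label{eq:single}
\end{equation}
Let $|z|=\ell\ge1$. Let $U$ consist of the $n^N$ sites of level zero whose coordinates $1,\dots,N$ lie in $2\ell\{0,\dots,n-1\}$. Let $F$ consist of the sites of levels $0,\dots,n\ell-1$ in a cube of side $O(n)$ that contains all paths from $U$ to $U+nz$. The minor $P$ with columns $F$ and rows $(F\setminus U)\cup(U+nz)$ is a signed sum over families of disjoint paths from $U$ to $U+nz$. The sign depends only on the pairing of the endpoints.

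Take $V=\bigcup_{0\le i<n}(U+iz)$, which has $n^D$ sites. A monomial containing a slope from every site of $V$ forces all paths through $V$. Because of the spacing of $U$, the path through $y\in V$ must then continue to $y+z$, and different paths cannot meet. The coefficient factorizes, and so
\[
\|P\|_V\ge\prod_{y\in V}\max_k|r^zZ(y+e_k,y+z)|\ge\prod_{y\in V}\frac{|r^zZ(y,y+z)|}{DA}.
\]
Equation \eqref{eq:cancel} gives $\frac12\E\ln G(F)\ge n^D(\E\ln|r^zZ(z)|-C_0)$ with $C_0=\ln(DA)+\alpha^{-1}\ln K$. On the other hand, cutting $F$ into cubes gives $\E\ln G(F)=o(n^D)$ when $h(r)=0$. This proves Eq.~\eqref{eq:single}.

Next we bound the fluctuations of $X=\ln|Z(z)|$ for large $\ell$. The sum $Z(z)$ is a linear form in the at most $D\ell^D$ slopes on a given level $i$. Let $Y_i$ be the logarithm of its largest coefficient in modulus; it does not depend on level $i$. Then $X-Y_i\le C\ln\ell$. Condition (iii) gives $\E[e^{-\alpha(X-Y_i)}\mid\text{other levels}]\le K$.

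Reveal the levels one at a time. By independence, the $i$th martingale increment $\zeta_i$ of $X$ equals that of $X-Y_i$. By the two bounds and Jensen's inequality, the conditional mean of $e^{|\zeta_i|/(C\ln\ell)}$ is at most $C$. Since $\zeta_i$ is centered, the conditional mean of $e^{\theta\zeta_i}$ is at most $e^{C\theta^2\ln^2\ell}$ for $\theta=\ell^{-1/2}$. Multiplying over the $\ell$ levels gives $\E e^{\theta(X-\E X)}\le e^{C\ln^2\ell}$.

If $q(r)<1$, then $h(e^\delta r)=0$ for some $\delta>0$. Applying Eq.~\eqref{eq:single} to $e^\delta r$ gives, for large $\ell$,
\begin{equation}
S(r):=\sum_{|z|=\ell}\E|r^zZ(z)|^\theta\le(\ell+1)^D\,e^{C_0-\delta\sqrt\ell+C\ln^2\ell}<1 .
\label{eq:S}
\end{equation}

Finally, $S(r)<1$ for any fixed $\ell$ and $0<\theta\le1$ implies stability near $r$. By continuity, $S$ stays bounded away from $1$ in a neighborhood of $r$. For factors in this neighborhood, the response $\delta x_t$ to a unit impulse at $t=0$ is a sum over paths. Cut the paths after every $\ell$ steps, and fix the lattice displacement of each piece. The pieces use slopes from disjoint time intervals, so they are independent. By (i), each is distributed as the corresponding $r^zZ(z)$. The inequality $|x+y|^\theta\le|x|^\theta+|y|^\theta$ then gives
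\begin{equation}
\sum_t\E|\delta x_t|^\theta\le\frac{C_\ell}{1-S},
\label{eq:resp}
\end{equation}
where $C_\ell$ accounts for the last, incomplete piece. Every solution is a combination of $M$ such responses, so no LE is positive. The same holds for the factors $r_k^\tau e^{sm_k}$ with $s>0$ small enough, so all LEs are at most $-s$. \hfill$\square$

We now classify the types of chaos for separated delays and i.i.d.\ slopes. Let $q_k=q(1,\dots,1,0,\dots,0)$, with ones in the positions $0,\dots,k$. Then $e^{\lambda_0}=q_0\le q_1\le\dots\le q_N$. The upper edge of the $\tau_k$-spectrum is
\[
\mu_k=\sup\{\gamma\in\mathbb R:\ h_k(\gamma)>0\}.
\]
It exceeds $-\infty$ because $h\ge\E\ln|r_ka_k|$.

Suppose $q_{k-1}<1$. Stability holds on a neighborhood, so Theorem 1 gives $h(\rho,\dots,\rho,\delta,0,\dots,0)=0$ for some $\rho>1$ and $\delta>0$, with $\delta$ in position $k$. Thus $\mu_k$ is finite and $h_k(\mu_k)=0$. By convexity, $h$ also vanishes at
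\[
(\rho^\nu,\dots,\rho^\nu,\ \delta^\nu e^{-(1-\nu)\mu_k},\ 0,\dots,0),\qquad 0<\nu<1 .
\]
Taking $\nu$ small shows that
\begin{equation}
q(1,\dots,1,e^{-\gamma},0,\dots,0)<1\quad\text{for all }\gamma>\mu_k .
\label{eq:slack}
\end{equation}
If also $q_k>1$, then $\mu_k>0$. Apply Theorem 2 to $r_j^\tau=e^{-\gamma m_j/\tau_k}$, with $\gamma>0$ on either side of $\mu_k$. The result is
\begin{equation}
q_{k-1}<1<q_k\quad\Longrightarrow\quad\tau_k\lambda_{\max}\to\mu_k\in(0,\infty).
\label{eq:chaos}
\end{equation}
This establishes $\tau_k$-chaos and identifies its prefactor.

The result extends to the tent maps above, in which only $M$ consecutive slope vectors are independent. Their layers are i.i.d., so for $r_N=0$ the functions $h$ and $q$ equal those of the i.i.d.\ model. If $q(r)<1$, Eq.~\eqref{eq:resp} bounds the responses within a window of length $M$. Each entry of $\Phi_M$ is a bounded combination of at most $D$ such responses. The maximal LE for the factors $r^\tau$ is therefore at most $M^{-1}\E\ln\|\Phi_M\|=O(M^{-1}\ln M)$. Hence Eq.~\eqref{eq:chaos} holds for these maps when $k<N$ and $\tau_k\ln\tau_N/\tau_N\to0$. For $k=N$ we obtain only $\liminf\tau_N\lambda_{\max}\ge\mu_N$.

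From the third delay on, $\mu_k$ can be evaluated exactly. Take positive slopes, i.i.d.\ in time, with means $\bar a_j$ and $\sum_{j<k}\bar a_j<1$. Consider two independent walks from the origin with step probabilities $p_j=\bar a_j$ for $j<k$ and $p_k=1-\sum_{j<k}\bar a_j$. Let $\Pi$ be the probability that they meet again. Their difference is a $k$-dimensional walk, so $\Pi<1$ for $k\ge3$. Put $\Gamma=\max_{i,j\le k}\E[a_ia_j]/(\bar a_i\bar a_j)$, which is close to $1$ for weak fluctuations. Then
\begin{equation}
\Gamma\,\Pi<1\quad\Longrightarrow\quad\mu_k=\ln\frac{\bar a_k}{1-\sum_{j<k}\bar a_j}.
\label{eq:exact}
\end{equation}
This is the value for constant slopes $\bar a_j$, with no correction from the fluctuations.

The proof uses the second-moment argument for weakly disordered polymers \cite{IS}. Take $r=(1,\dots,1,p_k/\bar a_k,0,\dots,0)$. For $c<1$ and $\ell=\theta=1$ we have $S(cr)=c$, so $h(cr)=0$. By continuity $h(r)=0$, that is, $\mu_k\le\ln(\bar a_k/p_k)$. The same argument gives $q_{k-1}\le\sum_{j<k}\bar a_j<1$.

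Now $\Omega_n=\sum_{|z|=n}r^zZ(z)$ has mean one. Each meeting of the two walks contributes at most a factor $\Gamma$ to its second moment, so $\E\Omega_n^2\le\Gamma(1-\Pi)/(1-\Gamma\Pi)$. If $\mu_k<\ln(\bar a_k/p_k)$, Eqs.~\eqref{eq:slack} and \eqref{eq:S} would give $\E\Omega_{i\ell}^\theta\le S(r)^i\to0$. This is impossible for variables with mean one and bounded second moment, which proves Eq.~\eqref{eq:exact}. For $k\le2$ the walks always meet again, and the argument does not apply.

\paragraph{Synchronization.}

Consider a network with one coupling matrix for each delay,
\[
x_t^i=g_0(x_{t-1}^i)+\sum_{k=1}^N\sum_jB_{ij}^{(k)}g_k(x^j_{t-m_k}),
\]
with unit row sums and noise common to all nodes. If the matrices commute, they can be triangularized together. The transverse LEs of the synchronized state \cite{Pecora} are then those of Eq.~\eqref{eq:lin} with $r=(1,\sigma_1,\dots,\sigma_N)$, where the $\sigma_k$ are joint transverse eigenvalues. For i.i.d.\ slopes and long non-resonant delays, Theorem 2 shows that such a mode is stable if
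\begin{equation}
q(1,|\sigma_1|,\dots,|\sigma_N|)<1,
\label{eq:sync}
\end{equation}
and unstable if the inequality is reversed. The criterion does not involve the phases of the eigenvalues or the ratios of the delays. The unstable half holds for all slopes that satisfy (i)--(iii).

The network of networks in Ref.~\cite{DHuys} has the modes $(1,\sigma_A,0)$ inside a subnetwork and $(1,1,\sigma_C)$ between subnetworks. More generally, consider a mode $(1,\dots,1,\sigma,0,\dots,0)$ at level $k$, with separated delays and i.i.d.\ slopes. If $q_{k-1}>1$, it is unstable for every $\sigma$. If $q_{k-1}<1$ and $\sigma\ne0$, the rescaling that gave Eq.~\eqref{eq:chaos} shows that its maximal LE $\lambda_\perp$ obeys
\[
\tau_k\lambda_\perp\to\mu_k+\ln|\sigma| .
\]
This also holds for the tent maps above when $k<N$ and $\tau_k\ln\tau_N/\tau_N\to0$.

In $\tau_k$-chaos, with $q_{k-1}<1<q_k$, all modes of levels above $k$ are therefore unstable. All modes of levels below $k$ with $|\sigma|\le1$ are stable. At level $k$ the threshold is
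\[
|\sigma|=e^{-\mu_k}=\lim e^{-\lambda_{\max}\tau_k}.
\]
This proves the criterion of Ref.~\cite{DHuys} for these fluctuating slopes. Under the conditions of Eq.~\eqref{eq:exact}, the threshold is exactly $|\sigma|=(1-\sum_{j<k}\bar a_j)/\bar a_k$.

In conclusion, the hierarchy of LEs in maps with multiple delays persists when the slopes fluctuate. One function on $N+1$ variables gives the number of LEs on every scale, for separated as well as comparable delays. For independent slopes its zero set also fixes the type of chaos, the maximal LE and the synchronization threshold. The results concern scalar maps with non-degenerate slopes, and the mixing condition has been proved only for the two families above. Noise-free chaotic maps with fluctuating slopes and the critical cases $q=1$ are not treated.

\end{document}
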